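\documentclass[12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem*{corC}{Corollary C}

\title{Computing distances between splittings of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that computes the exact distance between two vertices of the free splitting complex of $F_N$. We also give one for the cyclic splitting graph. Both algorithms work relative to any finite collection of finitely generated subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_N$ be the free group of rank $N\geq 2$, and fix a basis $\mathcal B$. The free splitting complex, $FS_N$, and the cyclic splitting graph, $FZ_N$, are two of the hyperbolic graphs that serve $Out(F_N)$ as the curve graph serves the mapping class group. Neither is locally finite. A search will therefore find a path between two vertices, but it cannot show that no shorter path exists. In this paper we give an algorithm that computes the exact distance between two vertices of $FS_N$. We then adapt it to $FZ_N$.

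\subsection{Splitting Complexes}
By a \textit{splitting} we mean a minimal action of $F_N$, without inversions, on a simplicial tree other than a point, considered up to equivariant homeomorphism. It is a \textit{$k$-edge} splitting if it has $k$ orbits of edges. It is \textit{free} if its edge stabilizers are trivial, and \textit{cyclic} if each of them is trivial or infinite cyclic.

We identify $FS_N$ with its $1$-skeleton. Its vertices are the $1$-edge free splittings, and two distinct vertices are adjacent if some $2$-edge free splitting collapses to each of them. Using cyclic splittings in place of free ones defines $FZ_N$. Both graphs are connected and hyperbolic \cite{HM13, Mann, Horbez}. If $\mathcal H$ is a finite collection of finitely generated subgroups, we write $FS_N(\mathcal H)$ and $FZ_N(\mathcal H)$ for the full subgraphs spanned by the splittings in which every member of $\mathcal H$ fixes a point. These carry their own path metrics. When $\mathcal H$ is a free factor system, they are the relative graphs of \cite{HM14, Horbez}.

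A $1$-edge splitting is given to an algorithm as a decomposition $A*_CB$ or $A*_C$, with generators of the vertex and edge groups, and the stable letter if there is one, written as words in $\mathcal B$. Membership in a finitely generated subgroup of $F_N$ is decidable \cite{Stallings}. We can thus compute normal forms, and with them the convex hull of any finite set of vertices of the splitting.

Distance in the curve graph of a surface is computable by work of Leasure \cite{Leasure} and Shackleton \cite{Shackleton}, and better algorithms were given by Webb \cite{Webb} and by Birman, Margalit and Menasco \cite{BMM}. In $FS_N$, fold paths and surgery paths are unparameterized quasi-geodesics \cite{HM13, HilionHorbez}, and Handel and Mosher use fold paths to estimate distance up to a multiplicative and an additive error \cite{HM13}. We know of no earlier algorithm for the exact distance in $FS_N$ or $FZ_N$ when $N\geq 3$. We prove:

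\begin{customthm}{A} There is an algorithm which, given $N$, $\mathcal H$, two vertices $S,S'$ of $FS_N(\mathcal H)$ and an integer $n$, decides whether $d(S,S')\leq n$. In particular, distance in $FS_N$ is computable. \end{customthm}

\begin{customthm}{B} There is an algorithm which, given $N$, $\mathcal H$, two vertices $S,S'$ of $FZ_N(\mathcal H)$ and an integer $n$, decides whether $d(S,S')\leq n$. In particular, distance in $FZ_N$ is computable. \end{customthm}

\begin{corC} For each $N$, the stable translation lengths of an element of $Out(F_N)$ on $FS_N$ and on $FZ_N$ can be computed to any prescribed accuracy. \end{corC}

The algorithms are far from practical. We do not treat the free factor graph or the graph of maximally cyclic splittings.

Section 2 is combinatorial and proves two lemmas about systems of intervals. We apply them in Section 3 to prove Theorem A. Section 4 explains how to allow cyclic edge groups, and proves Theorem B and Corollary C.

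\subsection{Related Methods}
Our starting point is Forlini's retraction of $FS_{2g}$ onto the arc graph of a surface \cite{Forlini}; see \cite{HH, BI} for other such retractions. Forlini maps a fixed surface to a splitting, normalizes the map along one loop, and keeps the components of the preimage of a point. Adjacent splittings have disjoint preimages. There may be arbitrarily many arcs, but they form boundedly many parallel families, and these can be compared as words. We apply this plan to an entire path at once. The surface is replaced by a finite object large enough to contain both endpoints, so that the retraction does not move them.

Several other ideas are borrowed. Components of preimages are Dunwoody's tracks \cite{Dunwoody}, and the tree $T(K)$ below is the usual tree of a system of partial isometries \cite{GL}. Schaefer, Sedgwick and \v{S}tefankovi\v{c} described systems of curves by word equations in which some letters commute \cite{SSS}. Lemma \ref{order} is a version of the normal forms used to reduce such equations to ordinary ones \cite{DMM, DM}. The moves of Section 2.2 come from Makanin's algorithm \cite{Makanin} and the Rips machine \cite{GLP, BF}. We cannot simply quote a decidability theorem for equations, because we must also require that edge groups be trivial. Lemma \ref{small} is designed to preserve that requirement.

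\subsection{Pullback}
We now define the finite objects that will stand in for splittings. Let $W\subset F_N$ be the ball of radius $r\geq 4$ about the identity; we choose $r$ in Section 3.1. For $x\in\mathcal B$, let $W_x^-=W\cap x^{-1}W$ and $W_x^+=xW_x^-$.

\begin{Def} A $W$-tree is a finite tree, $K$, with a vertex marked by each $w\in W$, such that $K$ is the convex hull of the marked vertices. A vertex may have several marks. Let $K_x^\pm$ be the convex hull of the vertices marked by $W_x^\pm$. We call $K$ balanced if for each $x\in\mathcal B$ there is an isomorphism $\gamma_x:K_x^-\to K_x^+$ taking the vertex marked $w$ to the vertex marked $xw$. If the edges of $K$ are colored, we ask that $\gamma_x$ preserve colors. \end{Def}

The maps $\gamma_x$ are unique when they exist. Given a balanced $K$, form a graph whose vertices are the edges of $K$, with an edge labeled $x$ from $\gamma_x(e)$ to $e$ for each edge $e$ of $K_x^-$. Its components are the \textit{tracks} of $K$. The labels define an immersion of each track into the rose on $\mathcal B$.

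\begin{Def} The pullback of a splitting $S$ at a vertex $v$ is the convex hull, $K(S,v)$, of $Wv$, with $wv$ marked by $w$. For a balanced $W$-tree $K$, let $T(K)$ be the quotient of $F_N\times K$ by the identifications $(gx,p)\sim(g,\gamma_x(p))$, for $g\in F_N$, $x\in \mathcal B$ and $p\in K_x^-$. \end{Def}

A pullback is balanced, with $\gamma_x$ the restriction of $x$. Passing from $S$ to $T(K(S,v))$ is our retraction. For fixed $W$ there are still infinitely many balanced $W$-trees, and the work lies in showing that only finitely many of them need to be examined.

\section{Bands}

No groups appear in this section. Fix $n\geq 1$, and call the numbers $0,\ldots,n$ \textit{colors}. We show that a system of identifications between colored intervals which has no cycles can be replaced by a small one with the same combinatorics (Lemma \ref{small}). We then show how to arrange partially ordered data into such intervals (Lemma \ref{order}).

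\subsection{Band Systems}

\begin{Def} A band system, $\Sigma$, consists of finitely many bases and finitely many bands. A base is a non-empty finite linearly ordered set of colored points, divided into non-empty intervals called cells. A band is a color preserving bijection between two intervals, its ends, and is specified to be increasing or decreasing. Each end is a non-empty union of cells of one base. \end{Def}

The two ends of a band may overlap, and a band need not take cells to cells. We replace a band by its inverse whenever convenient. A \textit{cut} is a place where two cells of a base meet, and $|\Sigma|$ is the number of points. The \textit{graph} of $\Sigma$ has the points as vertices, and for each band $\beta$ it has an edge from $p$ to $\beta(p)$ for each $p$ in the domain of $\beta$. The valence of a point is the number of ends that contain it. We call $\Sigma$ \textit{acyclic} if its graph is a forest.

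\begin{Def} Two band systems have the same type if there are bijections between their bases, their cells and their bands which preserve the following: the ordered list of cells in each base, the cells making up each end of each band, whether a band is increasing or decreasing, the set of colors occurring in each cell, and whether a cell is a single point. \end{Def}

There are finitely many types with a given number of cells and bands, and we can bound how many.

\subsection{Moves}
Each of the following moves removes an interval $I$. The base containing $I$ is replaced by its parts before and after $I$, and empty bases and bands are discarded.

\begin{itemize}
\item[(M1)] $I$ is a cell that lies in no end. Remove $I$.
\item[(M2)] $I$ is a cell that lies in exactly one end, the domain of a band $\beta$. Add cuts as needed to make $\beta(I)$ a union of cells. Remove $I$, and replace $\beta$ by its restrictions to the parts of its domain before and after $I$.
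\item[(M3)] $I$ is a base that contains exactly two ends. Both are equal to $I$, and they are the domains of distinct bands $\beta$ and $\beta'$. Add cuts as needed so that $\beta$ takes each cell of $I$ to a union of cells. Remove $I$, and replace $\beta$ and $\beta'$ by $\beta'\circ\beta^{-1}$.
\end{itemize}

In (M2) and (M3), $\beta(I)$ is disjoint from $I$. In the graph of $\Sigma$, the three moves delete isolated vertices, delete vertices of valence one, and suppress vertices of valence two, respectively. So a system is acyclic before a move if and only if it is acyclic afterwards.

\begin{Prop}\label{undo} Suppose a move takes $\Sigma$ to $\Sigma'$, and let $\Sigma_1'$ be an acyclic system with the type of $\Sigma'$. Then there is an acyclic system $\Sigma_1$ with the type of $\Sigma$ such that $|\Sigma_1|\leq 2|\Sigma_1'|+n+1$. \end{Prop}

\begin{proof}
We perform the move backwards on $\Sigma_1'$. For (M1), insert a cell where $I$ was, rejoining the two parts of its base. The new cell should have the same set of colors as $I$, and be a single point exactly when $I$ is. This takes at most $n+1$ points.

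For (M2) and (M3), $J=\beta(I)$ is a union of cells of $\Sigma'$, so it has a counterpart $J_1$ in $\Sigma_1'$. Insert a colored copy $I_1$ of $J_1$ where $I$ was, reversed if $\beta$ is decreasing. The image of each cell of $I$ is a union of cells of $\Sigma'$, and we divide $I_1$ into cells accordingly.

For (M2), combine the map $I_1\to J_1$ with the counterparts of the two restrictions of $\beta$. The type records that the relevant intervals are adjacent and in the right order, so the result is a single band. For (M3), $J_1$ is an end of the counterpart of $\beta'\circ\beta^{-1}$, and we factor that band through $I_1$. Finally, erase the cuts that the move added, and call the result $\Sigma_1$.

Each cell of $\Sigma$ is a union of cells of $\Sigma'$ or a copy of such a union, and the corresponding cell of $\Sigma_1$ is built in the same way from $\Sigma_1'$. Hence the two have the same set of colors, and one is a single point if and only if the other is. Thus $\Sigma_1$ has the type of $\Sigma$. It is acyclic because a move takes it to a system with the same graph as $\Sigma_1'$.
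\end{proof}

\begin{Prop}\label{bounded} Let $\Sigma$ be acyclic, with at most $m$ cells and at most $m$ bands. There is a sequence of moves from $\Sigma$ to the empty system along which there are never more than $3m+1$ cells or $3m+1$ bands. \end{Prop}

\begin{proof}
Two quantities never increase under a move. The first is the number of cuts. Indeed, each added cut is the image under $\beta$ of a cut inside $I$ or at the boundary of $I$, and these cuts disappear. Nothing is added for an endpoint of $I$ that is an endpoint of its base, because it is then an endpoint of the domain of $\beta$.

The second is the first Betti number of the graph, $G$, which has a vertex for each base and an edge for each band. Move (M1) splits a vertex of $G$, and (M3) contracts an edge with distinct endpoints. Move (M2) splits one vertex and one edge in two. The two new edges join the two new vertices to the base containing $\beta(I)$, so the number of components and the Euler characteristic are unchanged. Discarding empty bases and bands afterwards cannot raise the Betti number. Both quantities are at most $m$ to begin with.

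Now choose the moves as follows. Suppose first that some base contains at most two ends. If its first or last cell lies in at most one end, apply (M1) or (M2) to that cell. Otherwise the base contains two ends and both are the whole base. They belong to distinct bands, since a permutation of a finite set would give a cycle, and we apply (M3). None of these moves increases the number of bases or bands.

Suppose instead that every base contains at least three ends. With $k$ bases and $b$ bands, we have $2b\geq 3k$ and $b-k\leq m$. Hence $k\leq 2m$ and $b\leq 3m$. A non-empty finite forest has a vertex of valence at most one, so some cell lies in at most one end. Apply (M1) or (M2) to it. This adds at most one base and one band.

There are therefore always at most $2m+1$ bases and $3m+1$ bands. The number of cells is the number of cuts plus the number of bases, so it is at most $3m+1$. Every move removes a point, so we reach the empty system.
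\end{proof}

\begin{Lemma}\label{small} There is a computable function $f$ with the following property. If $\Sigma$ is an acyclic band system with at most $m$ cells and at most $m$ bands, then some acyclic system of the same type has at most $f(m,n)$ points. \end{Lemma}

\begin{proof}
Let $t$ be a computable bound for the number of types with at most $3m+1$ cells and bands. List the types that occur along the sequence of Proposition \ref{bounded}. Whenever a type repeats, delete the part of the list between the two occurrences, along with one of them. We are left with at most $t$ types, beginning with that of $\Sigma$ and ending with the empty type. Each consecutive pair are the types before and after some move. Starting from the empty system, apply Proposition \ref{undo} backwards along the list. The result has at most $f(m,n)=(n+1)2^t$ points.
\end{proof}

\subsection{Stacks}
Along a path of splittings, only consecutive vertices are compatible. Their edges will accordingly be ordered only when their colors are equal or consecutive.

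\begin{Def} A stack is a finite set whose elements each have a color and a sign, together with a linear order $<_j$ on the elements of colors $j$ and $j+1$ for each $0\leq j<n$. We require $<_{j-1}$ and $<_j$ to agree on color $j$. The reverse of a stack is obtained by reversing all orders and signs. A factor of a stack is a subset that meets the domain of each $<_j$ in an interval, possibly empty. \end{Def}

A factor is itself a stack.

\begin{Lemma}\label{order} We can assign to every stack $X$ a linear order $<_X$ extending all the $<_j$, compatibly with isomorphisms and with reversal, so that the following holds. Every factor $X$ of a stack $Y$ can be partitioned into at most $8n+1$ blocks. Each block is an interval for both $<_X$ and $<_Y$, and the two orders agree on it. \end{Lemma}

\begin{proof}
The elements of color $0$ are already ordered. Suppose those of color at most $j$ have been ordered. Under $<_j$, the elements of color $j$ separate those of color $j+1$ into \textit{gaps}. We include the two outer gaps, which coincide if color $j$ is absent. Divide each gap into a first and a second half of equal size. If there is a middle element, it joins the first half when its sign is negative and the second half otherwise.

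Insert the first half immediately after the element of color $j$ that precedes the gap, or at the very beginning if there is none. Insert the second half immediately before the element of color $j$ that follows the gap, or at the very end if there is none. This rule extends $<_j$, and it is compatible with isomorphisms and reversal.

We build the blocks by the same induction. The elements of $X$ of color $0$ form at most one block. Suppose the elements of $X$ of color at most $j$ have been partitioned into blocks. Cut these blocks just before the first element of $X$ of color $j$, and just after the last. This adds at most two blocks.

An inner gap of $X$ is also a gap of $Y$, since $X$ is a factor. Its halves are inserted beside the same elements in both orders, and we add each half to the block of the element it is inserted beside. Any other insertion beside an element of $X$, in either order, occurs at one of our two cuts or at an extreme end. So no block is interrupted.

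Each outer gap of $X$ is an interval in a gap of $Y$. The halving in $X$ and the halving in $Y$ divide it into at most three pieces, and each piece is a block. In total, color $j+1$ adds at most eight blocks.
\end{proof}

\section{Free Splittings}

Fix $\mathcal H$ and two vertices $S,S'$ of $FS_N(\mathcal H)$. We will pull a path from $S$ to $S'$ back to a chain of $W$-trees, and show that any chain satisfying a few finite conditions comes with a path that is no longer. The edges in a chain form a band system in which the number of bands is bounded independently of the path. Section 2 then bounds the size of a smallest chain (Lemma \ref{smallchain}).

\subsection{Preliminaries}
Propositions \ref{tree}--\ref{basepoints} hold for cyclic splittings as well as free ones.

\begin{Prop}\label{tree} Let $K$ be a balanced $W$-tree. Then $T(K)$ is a tree with an $F_N$-action, and $1\times K$ embeds in it. If $o$ is the vertex marked $1$, then $wo$ is the vertex marked $w$. The orbits of edges of $T(K)$ correspond to the tracks of $K$, and the setwise stabilizer of an edge is isomorphic to the fundamental group of its track. \end{Prop}

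\begin{proof}
The space $T(K)$ consists of one copy of $K$ for each vertex of the Cayley tree, with adjacent copies glued along non-empty subtrees. So it is a tree in which each copy embeds. If $w$ and $xw$ both lie in $W$, then the vertex marked $w$ in $gx\times K$ is the vertex marked $xw$ in $g\times K$. Removing the letters of $w$ one at a time from the left gives the second claim.

The edges $(g,e)$ and $(gh,e')$ are identified exactly when a path in a track runs from $e$ to $e'$ and its label represents $h$. Thus tracks correspond to orbits, and the stabilizer of $(1,e)$ consists of the labels of loops at $e$. The track is immersed in the rose, so its fundamental group injects into $F_N$.
\end{proof}

If $K=K(U,u)$ for a splitting $U$, then $(g,p)\mapsto gp$ is an equivariant simplicial map $T(K)\to U$. The fundamental group of each track of $K$ therefore embeds in an edge stabilizer of $U$.

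Suppose $g^{-1},g,g^2\in W$. We say that an edge of a $W$-tree \textit{witnesses} $g$ if it separates the vertices marked $g^{-1}$ and $1$ from those marked $g$ and $g^2$.

\begin{Prop}\label{witness} An element $g$ acting on a tree with a vertex $u$ is hyperbolic if and only if some edge separates $\{g^{-1}u,u\}$ from $\{gu,g^2u\}$. \end{Prop}

\begin{proof}
If $g$ is hyperbolic, take an edge of its axis between the projections of $u$ and $gu$. Otherwise let $c$ be the fixed point of $g$ nearest to $u$. Then $[u,gu]=[u,c]\cup[c,gu]$, while $[u,c]\subset[u,g^{-1}u]$ and $[c,gu]\subset[gu,g^2u]$. So an edge that separates $u$ from $gu$ also separates $u$ from $g^{-1}u$, or $gu$ from $g^2u$.
\end{proof}

We use this together with Serre's lemma \cite[I.6.5]{Serre}: a finitely generated group acting on a tree fixes a point if each generator, and each product of two generators, fixes a point. Let $\Omega$ consist of the given generators of the members of $\mathcal H$, together with all products of two generators of the same member.

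\begin{Prop}\label{radius} Let $U$ be a $1$-edge cyclic splitting and let $u$ be a vertex of $U$. For all large $r$, the map $T(K(U,u))\to U$ is an isomorphism. For a given $r$, we can decide whether it is one. \end{Prop}

\begin{proof}
Let $K=K(U,u)$. The map is onto, because $U$ is minimal. A simplicial map of trees that is injective on edges is an embedding. So the map is an isomorphism exactly when $K$ has one track and the loops of that track generate the whole edge stabilizer. This can be decided.

Fix an edge $e$ of $U$. Let $\Delta$ be the set of edges $[h,hx]$ of the Cayley tree such that $e$ separates $hu$ from $hxu$. This set is a finite union of orbits of the stabilizer of $e$, which is finitely generated. Hence, for some $D$, any two edges of $\Delta$ are joined by a sequence of edges of $\Delta$ in which consecutive terms are at distance at most $D$.

The sets $gW$ and $gW\cap gxW$ span subtrees of the Cayley tree. It follows that $g\times K$ has an edge mapping to $e$ exactly when $gW$ contains an edge of $\Delta$. The edges of $g\times K$ and $gx\times K$ that map to $e$ are identified when $gW\cap gxW$ contains an edge of $\Delta$. For a fixed edge of $\Delta$, the $g$ such that $gW$ contains it span a subtree, and so they all give the same edge of $T(K)$. If $r\geq D+2$, these subtrees meet for any two edges of $\Delta$ at distance at most $D$. Then only one edge of $T(K)$ maps to $e$.
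\end{proof}

To pull back a path we need compatible base vertices along it, and we must know the first and last of them in advance. We arrange this by keeping all of them on one loop, as in \cite{Forlini}. The \textit{characteristic set} of an element acting on a tree is its axis if it is hyperbolic, and its fixed set otherwise.

Choose a vertex $v$ of $S$ and an element $y$ whose only fixed point in $S$ is $v$. Since $S$ is a free splitting, any non-trivial element of the stabilizer of $v$ will do. Choose a vertex $v'$ of $S'$ in the characteristic set of $y$. We can find one, because this set contains the midpoint of $[u,yu]$ for every vertex $u$.

\begin{Prop}\label{basepoints} Let $S=S_0,\ldots,S_n=S'$ be a path, and let $U_j$ be a $2$-edge splitting that collapses to $S_j$ and $S_{j+1}$. There are vertices $v_j\in S_j$ and $u_j\in U_j$ such that $u_j$ maps to $v_j$ and to $v_{j+1}$, with $v_0=v$ and $v_n=v'$. \end{Prop}

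\begin{proof}
A collapse maps the characteristic set of $y$ onto the characteristic set of $y$. If $y$ is hyperbolic in the target, this is because the axis maps onto the axis. If $y$ is elliptic in the target, its characteristic set maps into the fixed set. The preimage of each fixed vertex is a $y$-invariant subtree, and so it meets the characteristic set.

Start with $v_n=v'$. Given $v_{j+1}$ in the characteristic set of $y$, lift it to a vertex $u_j$ in the characteristic set in $U_j$, and let $v_j$ be the image of $u_j$ in $S_j$. At the end $v_0$ is fixed by $y$, so $v_0=v$.
\end{proof}

We now fix $r\geq4$ so that $W$ contains the squares of the elements of $\Omega$, along with these elements themselves, and so that Proposition \ref{radius} gives isomorphisms for both $(S,v)$ and $(S',v')$. Such an $r$ can be found by trying each value in turn. Let $K=K(S,v)$ and $K'=K(S',v')$. Note that $S=S'$ if and only if $K$ and $K'$ are isomorphic $W$-trees: if $S=S'$ then $v'=v$, and the converse holds because $T(K)=S$ and $T(K')=S'$.

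\subsection{Proof of Main Result}

\begin{Def}\label{chain} A chain of length $n\geq1$ consists of balanced $W$-trees $K_0,\ldots,K_n$ and $L_0,\ldots,L_{n-1}$. The edges of $K_j$ have color $j$, and those of $L_j$ have color $j$ or $j+1$. Collapsing the edges of color $j+1$ in $L_j$ gives $K_j$, and collapsing those of color $j$ gives $K_{j+1}$. A chain is admissible if:
\begin{enumerate}
\item $K_0=K$ and $K_n=K'$;
\item each $K_j$ has an edge that witnesses some element of length at most $2$;
\item no edge of any $K_j$ witnesses an element of $\Omega$;
\item every track of every $K_j$ is a tree.
\end{enumerate}
The size of a chain is the total number of edges in $K_0,\ldots,K_n$.
\end{Def}

There are finitely many chains of a given length and size, and we can check whether each is admissible.

\begin{Prop}\label{forward} If there is a path of length $n\geq 1$ from $S$ to $S'$ in $FS_N(\mathcal H)$, then there is an admissible chain of length $n$. \end{Prop}

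\begin{proof}
With the notation of Proposition \ref{basepoints}, let $K_j=K(S_j,v_j)$ and $L_j=K(U_j,u_j)$. This is a chain satisfying (1). As $F_N$ fixes no point of $S_j$, Serre's lemma gives a hyperbolic element of length at most $2$. The elements of $\Omega$ are elliptic. So (2) and (3) follow from Proposition \ref{witness}. Condition (4) holds because the edge stabilizers of $S_j$ are trivial.
\end{proof}

\begin{Prop}\label{backward} If there is an admissible chain of length $n$, then $d(S,S')\leq n$ in $FS_N(\mathcal H)$. \end{Prop}

\begin{proof}
The tree $T(L_j)$ collapses to $T(K_j)$ and to $T(K_{j+1})$. By (4) and Proposition \ref{tree}, the setwise stabilizers of edges in all of these trees are trivial. By (2) and Proposition \ref{witness}, some element is hyperbolic in $T(K_j)$. Choose an orbit of edges, $O_j$, that its axis crosses, and collapse all other orbits. The result, $R_j$, has one orbit of edges and no global fixed point, so it is a $1$-edge free splitting. By (3), Proposition \ref{witness} and Serre's lemma, it lies in $FS_N(\mathcal H)$. By (1), $R_0=S$ and $R_n=S'$.

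In $T(L_j)$, collapse every edge outside $O_j\cup O_{j+1}$. The minimal subtree of the result collapses onto both $R_j$ and $R_{j+1}$. Thus these two splittings are equal or adjacent.
\end{proof}

\begin{Lemma}\label{smallchain} If there is an admissible chain of length $n$, then there is one whose size is at most a number that can be computed from $N$, $n$, $W$, $K$ and $K'$. \end{Lemma}

\begin{proof}
Take an admissible chain. Since its tracks are trees, we can orient the edges of the $K_j$ so that every $\gamma_x$ preserves orientations.

\textit{Stacks.} Let $V\subseteq W$, and let $Q$ be a non-empty proper subset of $V$. Let $[Q|V]$ be the set of edges of $K_0,\ldots,K_n$ that separate the marks in $Q$ from those in $V\setminus Q$. Those of colors $j$ and $j+1$ form a segment of $L_j$, possibly empty: the bridge between the two convex hulls. Order them toward $Q$, and give an edge a positive sign if it is oriented toward $Q$. This makes $[Q|V]$ a stack, with reverse $[V\setminus Q\,|V]$. It is partitioned by the factors $[P|W]$ with $P\cap V=Q$. Each $\gamma_x$ gives an isomorphism of stacks
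\[ [Q|W_x^-]\to[xQ|W_x^+]. \]
We order all of these stacks by Lemma \ref{order}.

\textit{The band system.} As bases, take the non-empty stacks $[P|W]$, using one $P$ from each complementary pair. Every edge of every $K_j$ is then a point of exactly one base.

Fix $x\in\mathcal B$, and take one $Q$ from each complementary pair in $W_x^-$. Lemma \ref{order} partitions $[Q|W_x^-]$ into intervals, namely the blocks of its factors $[P|W]$. It partitions $[xQ|W_x^+]$ in the same way, and we pull that partition back by $\gamma_x$. On each interval of the common refinement, $\gamma_x$ is a monotone bijection from an interval of a base to an interval of a base. These bijections are our bands. For each $x$, a base is used at most once on each side, so there are at most $2N(8n+1)2^{|W|}$ bands in all.

Divide the bases into cells by cutting at the endpoints of the ends of all bands, and on both sides of every point of color $0$ or $n$. Call the resulting system $\Sigma$. Its numbers of cells and bands are bounded by a number $m$ that we can compute from the data in the statement. The graph of $\Sigma$ is the union of the tracks of the $K_j$, so $\Sigma$ is acyclic. By Lemma \ref{small}, there is an acyclic system $\Sigma^*$ of the same type with at most $f(m,n)$ points.

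\textit{The new chain.} The tree $L_j$ is the union of the segments determined by the bases $[P|W]$. The interior vertices of such a segment are unmarked and have valence two. Replace each segment by one whose edges are the points of colors $j$ and $j+1$ in the corresponding base of $\Sigma^*$, in their given order. The new segment is non-empty exactly when the old one is, because corresponding cells contain the same colors. We obtain a $W$-tree $L_j^*$. Define $K_j^*$ in the same way, using color $j$ alone. Then $L_j^*$ collapses to $K_j^*$ and $K_{j+1}^*$.

We check that $L_j^*$ is balanced. Fix $x$ and $Q$, and consider the bands that came from them. In $L_j$, the segment determined by $[Q|W_x^-]$ is a concatenation of subsegments, one for each of these bands that contains color $j$ or $j+1$. The same is true of the segment determined by $[xQ|W_x^+]$. Since $\gamma_x$ preserves $<_j$, these bands occur in the same order in the two segments.

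The type determines which bands contain color $j$ or $j+1$, where their ends lie in the bases, and whether they are increasing or decreasing. So the same description holds in $L_j^*$. The bands of $\Sigma^*$ therefore give a color preserving isomorphism between the two new segments. As $Q$ varies, these segments make up $(L_j^*)_x^-$ and $(L_j^*)_x^+$, and they meet one another and the marks just as they did in $L_j$. Together the isomorphisms give the required map $\gamma_x$. It follows that the $K_j^*$ are balanced as well, and that the graph of $\Sigma^*$ is the union of their tracks.

The new chain satisfies (4) because $\Sigma^*$ is acyclic. Conditions (2) and (3) depend only on which colors occur in which bases, so they still hold. Each point of color $0$ or $n$ is a cell of $\Sigma$ by itself. Every base therefore has the same number of points of each of these two colors in $\Sigma^*$ as in $\Sigma$, and this gives (1). The size of the new chain is $|\Sigma^*|\leq f(m,n)$.
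\end{proof}

\begin{customthm}{A} There is an algorithm which, given $N$, $\mathcal H$, two vertices $S,S'$ of $FS_N(\mathcal H)$ and an integer $n$, decides whether $d(S,S')\leq n$. In particular, distance in $FS_N$ is computable. \end{customthm}

\begin{proof}
Compute $y$, $v$, $v'$, $W$, $K$ and $K'$ as in Section 3.1. Comparing $K$ with $K'$ decides whether $S=S'$. Suppose $S\neq S'$. By Propositions \ref{forward} and \ref{backward}, $d(S,S')\leq n$ if and only if there is an admissible chain of some length $k$ with $1\leq k\leq n$. For each such $k$, list the chains whose size is within the bound of Lemma \ref{smallchain}, and test each for admissibility.

As $FS_N$ is connected, running this procedure for $n=0,1,2,\ldots$ with $\mathcal H$ empty finds the distance.
\end{proof}

An admissible chain of least length also describes a geodesic, namely the path $R_0,\ldots,R_n$ of Proposition \ref{backward}.

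\section{Cyclic Splittings}

Now let $S$ and $S'$ be vertices of $FZ_N(\mathcal H)$. Two points need attention. An element of a vertex group may fix more than one vertex, and a track may contain a cycle, in which case Lemma \ref{small} does not apply directly.

\subsection{Preliminaries}

\begin{Prop}\label{choosey} Given a $1$-edge cyclic splitting $S$, we can find a vertex $v$ and an element $y$ whose only fixed point is $v$. \end{Prop}

\begin{proof}
We may assume that the edge group is infinite cyclic. Its Euler characteristic is then zero, and that of $F_N$ is negative. So some vertex $v$ has a stabilizer $A$ of rank at least two. The stabilizers of the edges at $v$ form at most two conjugacy classes of cyclic subgroups of $A$. Their images in the abelianization of $A$ are two cyclic subgroups, and these do not cover it. Compute a basis of $A$, and choose $y\in A$ whose image lies in neither. Then $y$ fixes no edge at $v$.
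\end{proof}

With this $y$, we choose $v'$, $W$, $K$ and $K'$ as in Section 3.1.

\begin{Def} A chain is $\mathbb Z$-admissible if it satisfies (1), (2) and (3) of Definition \ref{chain}, and every track of every $K_j$ has trivial or infinite cyclic fundamental group. \end{Def}

\subsection{Alterations}

\begin{Prop}\label{backwardZ} If there is a $\mathbb Z$-admissible chain of length $n$, then $d(S,S')\leq n$ in $FZ_N(\mathcal H)$. \end{Prop}

\begin{proof}
By Proposition \ref{tree}, the edge stabilizers of $T(K_j)$ and $T(L_j)$ are trivial or cyclic. Subdivide at its midpoint each edge that some element inverts. This does not affect $T(K_0)=S$ or $T(K_n)=S'$. The proof of Proposition \ref{backward} now produces cyclic splittings $R_0,\ldots,R_n$, with consecutive ones equal or adjacent.
\end{proof}

The next lemma replaces both Proposition \ref{forward} and Lemma \ref{smallchain}.

\begin{Lemma}\label{smallchainZ} If there is a path of length $n\geq1$ from $S$ to $S'$ in $FZ_N(\mathcal H)$, then there is a $\mathbb Z$-admissible chain of length $n$ whose size is at most a number that can be computed from $N$, $n$, $W$, $K$ and $K'$. \end{Lemma}

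\begin{proof}
Pull the path back as in Proposition \ref{forward}. The chain is $\mathbb Z$-admissible, since the fundamental group of each track embeds in an edge stabilizer. Our splittings have no inversions, so we can orient their edges equivariantly. The maps $\gamma_x$ then preserve orientations.

For each $j$, choose an edge of $K_j$ as in condition (2). Collapse all edges of color $j$ that are not in its track, in each tree of the chain where they occur. The collapsed set is invariant under the maps $\gamma_x$, so the trees stay balanced. The trees $K$ and $K'$ have only one track each and are unchanged. The chain is still $\mathbb Z$-admissible, and it now has one track of each color.

Build the band system as in Lemma \ref{smallchain}. For each color whose track is not a tree, choose an edge on its unique cycle. This edge joins a point $p$ to $\beta(p)$ for some band $\beta$. Divide $\beta$ into at most three bands, one of which has domain $\{p\}$, and add the necessary cuts. Set aside these one-point bands. There is at most one of each color, and the system that remains is acyclic, with a computable bound on its numbers of cells and bands.

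Apply Lemma \ref{small} to it. The ends of each band that we set aside are cells consisting of a single point of one color, and so the corresponding cells of the new system are too. We can therefore put those bands back. The result has the type of the system from which they were removed, and its graph is, in each color, a forest with at most one edge added.

Construct the new chain exactly as in Lemma \ref{smallchain}. It satisfies (1), (2) and (3), and the fundamental group of each of its tracks has rank at most one.
\end{proof}

\begin{customthm}{B} There is an algorithm which, given $N$, $\mathcal H$, two vertices $S,S'$ of $FZ_N(\mathcal H)$ and an integer $n$, decides whether $d(S,S')\leq n$. In particular, distance in $FZ_N$ is computable. \end{customthm}

\begin{proof}
Run the algorithm of Theorem A, choosing $y$ by Proposition \ref{choosey} and searching for $\mathbb Z$-admissible chains within the bound of Lemma \ref{smallchainZ}. That lemma and Proposition \ref{backwardZ} show that the answer is correct.
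\end{proof}

\begin{proof}[Proof of Corollary C]
Let $\delta$ be a hyperbolicity constant for the graph, in the sense of the four point condition. Fix a vertex $S$. Given $\varphi\in Out(F_N)$, we can compute $a_k=d(S,\varphi^kS)$ for every $k$ by Theorem A or B. The stable translation length is $\tau=\lim a_k/k$, and $\tau\leq a_k/k$ by subadditivity.

For a lower bound we use \cite[Lemme 1.1]{Delzant}: if $a>0$ and a sequence in a $\delta$-hyperbolic space satisfies
\[ d(z_i,z_{i+2})\geq\max\{d(z_i,z_{i+1}),d(z_{i+1},z_{i+2})\}+2\delta+a \]
for all $i$, then $d(z_i,z_j)\geq a|i-j|$. Taking $z_i=\varphi^{ki}S$ gives
\[ \frac{a_{2k}-a_k-2\delta}{k}\leq\tau\leq\frac{a_k}{k}. \]
Both bounds converge to $\tau$. We increase $k$ until they differ by less than the prescribed accuracy.
\end{proof}

\end{document}
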